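# Exact threshold of frequency comb generation in the open nonlinear dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two Kerr cavities driven and damped through a common waveguide, and find the exact domain in which the system has no stable stationary state. The domain is larger than linear analysis predicts, because the bound state in the continuum can be amplified at cubic order. The upper threshold in power exceeds the linear one by a factor that diverges at small detuning. We prove that all solutions are bounded, that almost every solution in the domain oscillates forever, and that every nonconstant periodic solution radiates infinitely many lines. For small detuning we prove that a unique frequency comb attracts almost all initial states throughout the domain. Its amplitude and spacing are obtained without numerical input.

## I. Introduction

The closed nonlinear dimer is integrable [1]. Coupling it to a waveguide adds driving and radiation, and produces stationary states with broken symmetry [2]. Maksimov and Sadreev found that an open nonlinear plaquette can have no stable stationary state, and that it then emits satellite waves [3].

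Pichugin and Sadreev [4] studied this effect in the dimer, whose antisymmetric mode is a bound state in the continuum (BIC). They derived a domain of instability by linearizing about the symmetric state, and treated the other stationary states numerically. Inside this domain their simulations showed a frequency comb (FC). Their formula for the FC spacing contains an amplitude that had to be taken from simulation.

Chukhrov et al. [5] added intrinsic loss and a mode splitting, again using linear stability and simulation. The same equations, with a splitting, are the mean-field limit of a Bose–Hubbard dimer with collective loss. That system and a variant have been studied as time crystals [6–8], where imaginary eigenvalues are associated with persistent oscillations. To our knowledge, the nonlinear stability of the symmetric state has not been determined, and the comb has not been proved to exist.

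Linearization leaves these questions open because the BIC has no linear damping. Outside its parametric resonance, its fate is decided by the radiation of its second harmonic. Mechanisms of this kind are known to damp [9] or destabilize [10] internal modes of Hamiltonian wave equations.

In this paper we compute the effect exactly and obtain three results. Theorem 1 gives the true domain of instability at every detuning. Theorem 2 describes the time-dependent solutions at every detuning. Theorem 3 gives the global dynamics and the FC spacing at small detuning.

## II. Coupled mode theory equations

In the frame rotating with the injected wave, the coupled mode theory (CMT) equations of Ref. [4] are

$$-i\dot a_j=(\nu+\lambda|a_j|^2)a_j+i\gamma(a_1+a_2)-i\sqrt\gamma E_{in},\qquad j=1,2,$$

with $E_{out}=E_{in}-\sqrt\gamma(a_1+a_2)$. We take $\lambda>0$, since the other sign follows by complex conjugation. Measure time in units of $1/\gamma$ and put

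$$z_j=\sqrt{\lambda/\gamma}\,a_j,\qquad d=-\nu/\gamma,\qquad F=\sqrt\lambda\,E_{in}/\gamma>0 .$$

Then

$$\dot z_j=i(|z_j|^2-d)z_j+w,\qquad w=F-z_1-z_2, \tag{1}$$

where $w$ is proportional to $E_{out}$. The bright mode $s=(z_1+z_2)/2$ and the BIC $b=(z_1-z_2)/2=x+iy$ obey

$$\begin{aligned}\dot s&=i[(|s|^2+2|b|^2-d)s+b^2s^*]-2s+F,\\ \dot b&=i[(|b|^2+2|s|^2-d)b+s^2b^*].\end{aligned}\tag{2}$$

With $\Lambda=|s|^2+|b|^2-d$ and $D=4\,\mathrm{Re}(s^*b)$, these equations give

$$\begin{aligned}\dot s&=i\Lambda s+\tfrac i2Db-2s+F,&\qquad \dot b&=i\Lambda b+\tfrac i2Ds,\\ \dot\Lambda&=2F\,\mathrm{Re}\,s-4|s|^2,&\dot D&=-2D+4Fx .\end{aligned}\tag{3}$$

The energy $\mathcal E=\Lambda^2+D^2/4-4F\,\mathrm{Im}\,s$ therefore satisfies

$$\dot{\mathcal E}=-8\Lambda|s|^2-D^2+8F\,\mathrm{Im}\,s=-8\,\mathrm{Im}(s^*\dot s). \tag{4}$$

## III. Instability of stationary solutions

### A. Linear stability

A stationary solution satisfies $(|z_j|^2-d)z_j=iw$. If $w\ne0$, the $z_j$ are real multiples of one phase factor. If $w=0$, each $|z_j|^2$ equals $0$ or $d$. This leaves three families.

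*Symmetric states.* Here $b=0$, and $I=|s|^2$ solves

$$F^2=G(I)\equiv I[(I-d)^2+4].$$

Put $p=I-d$ and $q=3I-d$. The eigenvalues are $\pm\sqrt{-pq}$ for $b$ and $-2\pm\sqrt{-pq}$ for $s$. These states are thus exponentially unstable for $d/3<I<d$, as found in Ref. [4]. Since $G'=4+pq$, the function $G$ increases outside this interval. For $d>0$ we define

$$F_L^2=G(d/3)=\tfrac43d\,(1+d^2/9).$$

*States with broken amplitude symmetry.* Here $z_j=x_je^{i\phi}$, where $x_1\neq x_2$ are real roots of $x^3-dx=c$. With $Y=(x_1+x_2)^2$ we have $(x_1-x_2)^2=4d-3Y>0$ and $c^2=Y(Y-d)^2$. Since $F^2=Y+c^2$,

$$F^2-F_L^2=(Y-4d/3)\,[(Y-d/3)^2+1]<0 .$$

These states exist only for $F<F_L$.

*States with broken phase symmetry.* There are two, denoted $P_\pm$, with $z_1=z_2^*=\sqrt d\,e^{\pm i\chi}$ and $2\sqrt d\cos\chi=F$. They exist for $F^2<4d$. Write $\delta z_j/z_j$ as real two-vectors, and let $\mathsf R$ be the rotation by $2\chi$. Eliminating one cavity gives the characteristic equation

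$$\det(\mathsf{BRB}-\mathsf R)=[\mu(\mu+2)]^2+4d^2\sin^22\chi=0,\qquad \mathsf B=\begin{pmatrix}\mu+1&0\\-2d&\mu+1\end{pmatrix}.$$

Hence $\mu=-1\pm\sqrt{1\pm2id\sin2\chi}$. Two eigenvalues always have positive real part.

### B. Nonlinear gain of the BIC

It remains to treat symmetric states with $pq\ge0$, which are linearly neutral. We use the center manifold reduction and planar normal form [11].

Rotate the phase so that the state is $s_0=\sqrt I$. The drive becomes $s_0(2-ip)$. With $s=s_0+\xi+i\eta$ and $r=|b|$, Eq. (2) reads

$$\begin{aligned}\dot x&=-py-r^2y-2s_0(y\xi+x\eta)+\dots,&\quad \dot\xi&=-2\xi-p\eta+f_1+\dots,\\ \dot y&=qx+r^2x+2s_0(3x\xi+y\eta)+\dots,&\dot\eta&=q\xi-2\eta+f_2+\dots,\end{aligned}\tag{5}$$

where $f_1=-2s_0xy$ and $f_2=s_0(3x^2+y^2)$. On the center manifold, $(\xi,\eta)$ is an even function of $b$. The omitted terms are then $O(r^5)$ in the left column and $O(r^4)$ in the right column.

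Let $pq=\Omega_0^2>0$. The linear orbits are $x=A\cos\Omega_0t$, $y=(\Omega_0/p)A\sin\Omega_0t$, and they conserve $e=(qx^2+py^2)/2=qA^2/2$. To fourth order,

$$\dot e=(p-q)r^2xy+\eta\dot f_1-\xi\dot f_2 ,$$

where $(\xi,\eta)$ is the periodic response to $(f_1,f_2)$. The first term averages to zero. Expressing $f_{1,2}$ through $\xi,\eta$ by Eq. (5) gives

$$\langle\dot e\rangle=-4\langle\xi\dot\eta\rangle=-4\Omega_0\,\mathrm{Im}(\hat\xi\hat\eta^*).$$

A hat denotes the complex amplitude of the second harmonic, so that $\xi=\mathrm{const}+\mathrm{Re}(\hat\xi e^{2i\Omega_0t})$. Using $3p-q=-2d$, we find

$$\hat f_1=\frac{i\Omega_0s_0A^2}{p},\qquad \hat f_2=-\frac{d\,s_0A^2}{p},\qquad \hat\xi=\frac{\zeta\hat f_1-p\hat f_2}{\Delta},\qquad\hat\eta=\frac{q\hat f_1+\zeta\hat f_2}{\Delta},$$

where $\zeta=2+2i\Omega_0$ and $\Delta=\zeta^2+\Omega_0^2=(2+i\Omega_0)(2+3i\Omega_0)$. The required product is

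$$\mathrm{Im}\big[(i\Omega_0\zeta+pd)(-i\Omega_0q-d\zeta^*)\big]=\Omega_0\,[\,p(2q-d)(q-2d)-4d\,].$$

After a near-identity change of variables, the amplitude therefore obeys

$$\dot A=-\frac{4I\,\ell}{p\,(4+\Omega_0^2)(4+9\Omega_0^2)}A^3+O(A^5),\qquad \ell=9(I-d)^2(2I-d)-4d. \tag{6}$$

The state is asymptotically stable if $\ell/p>0$. It repels on its center manifold if $\ell/p<0$.

The case $I=d$, where $p=0$, needs a separate argument. Give $y$ weight 1 and $x$ weight 2, and let $O_n$ denote terms of weight at least $n$. The invariance equation gives $\xi=-s_0xy+O_4$ and $\eta=s_0y^2/2+O_3$. Hence

$$\dot x=-y^3+Ixy^2+O_5,\qquad \dot y=2Ix+Iy^3+O_4 .$$

To leading order, orbits circle the origin along the ovals of $e_0=Ix^2+y^4/4$, and

$$\dot e_0=2I^2x^2y^2+Iy^6+O_7 .$$

Over each turn $e_0$ grows by $Ce_0^{5/4}(1+o(1))$ with $C>0$. This state also repels on its center manifold.

### C. The domain of instability

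For $d\le0$, both $p$ and $\ell$ are positive. For $I<d/3$, both are negative. For $I>d>0$, the quantity $\ell=9p^2(2p+d)-4d$ increases with $p$. It vanishes at the unique root $p_*\in(0,2/3)$ of

$$18p_*^3=d\,(4-9p_*^2).$$

Put $I_*=d+p_*$ and

$$F_H^2=G(I_*)=d\,\frac{(4+p_*^2)(4+9p_*^2)}{18p_*^2}. \tag{7}$$

**Theorem 1.** *If $d>0$ and*

$$F_L<F<F_H, \tag{8}$$

*then every stationary solution is unstable. If $d\le0$, or $F<F_L$, or $F>F_H$, then there is an asymptotically stable symmetric state.*

*Proof.* The function $G$ increases on $[0,d/3]$ and on $[d,\infty)$. Under (8), every symmetric state therefore has $d/3<I<I_*$. It is unstable by Sec. III A if $I<d$, and by Sec. III B if $I\ge d$. The only other possible states are $P_\pm$, which are unstable. In the remaining cases there is a symmetric state with $d\le0$, or $I<d/3$, or $I>I_*$. It is asymptotically stable by Eq. (6). ∎

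The upper boundary in Ref. [4] is $F^2=G(d)=4d$. The ratio of the true threshold power to this one is

$$\frac{F_H^2}{4d}=\frac{16/p_*^2+40+9p_*^2}{72}>\frac{10}9 .$$

As $d\to0$ the ratio diverges like $(2/9)^{1/3}d^{-2/3}$. At the detunings $d=0.025$ and $d=0.5$ used in Ref. [4], it is about $8.0$ and $1.9$.

The quantity $F_H^2/d$ decreases with $d$, while $F_L^2/d$ increases. The domain (8) thus closes at a single detuning $d_c\approx4.9$. The linear domain closes at $\sqrt{18}\approx4.24$.

## IV. Time-dependent solutions of the CMT equations

**Theorem 2.**

*(a) Every solution eventually enters a fixed ball and stays there. The radius is uniform for bounded $d$ and $F$.*

*(b) In the domain (8), the initial data for which $E_{out}(t)$ has a limit form a set of measure zero.*

*(c) For every $d>0$, a family of periodic solutions branches from the symmetric state at $F=F_H$. These solutions have the exchange symmetry $z_1(t+T/2)=z_2(t)$, where $T$ is the minimal period.*

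*(d) For every nonconstant periodic solution, the output $w=\sum_nw_ne^{in\Omega t}$ has infinitely many nonzero lines, and $\sum_n n|w_n|^2=0$. If the solution has the exchange symmetry, the fundamental frequency of $w$ is $4\pi/T$.*

### A. Boundedness

Part (a) is not immediate, because the BIC is undamped. We correct the energy by small oscillating terms, a device used for oscillator chains in Ref. [12].

For $\Lambda\ge\max(1,|d|)$ put $\mathcal D=\Lambda|s|^2+F^2/\Lambda$. Then

$$|s|^2+|b|^2\le2\Lambda,\qquad |D|\le4|s||b|,\qquad F|s|+D^2+|\dot\Lambda|=O(\mathcal D).$$

All constants here are uniform for bounded $d$ and $F$. Define

$$W_1=\frac{F\,\mathrm{Re}\,s}{\Lambda},\qquad W_2=\frac{FDx}{\Lambda^2}-\frac{2F^2xy}{\Lambda^3}.$$

Equation (3) gives

$$\begin{aligned}\tfrac{d}{dt}\mathrm{Re}\,s&=-\Lambda\,\mathrm{Im}\,s-\tfrac12Dy+F-2\,\mathrm{Re}\,s,\\ \tfrac d{dt}(Dx)&=-\Lambda Dy+4Fx^2-2Dx-\tfrac12D^2\,\mathrm{Im}\,s,\\ \tfrac d{dt}(xy)&=\Lambda(x^2-y^2)+\tfrac12D\,\mathrm{Re}(bs).\end{aligned}$$

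Using $x^2+y^2=\Lambda+d-|s|^2$ and the bounds above, we obtain

$$\dot W_1=-F\,\mathrm{Im}\,s-\frac{FDy}{2\Lambda}+\frac{F^2}\Lambda+O\Big(\frac{\mathcal D}\Lambda\Big),\qquad \dot W_2=-\frac{FDy}\Lambda+\frac{2F^2}\Lambda+O\Big(\frac{\mathcal D}\Lambda\Big).$$

By Eq. (4), the function $W=\mathcal E+8W_1-6W_2$ satisfies

$$\dot W=-8\Lambda|s|^2-D^2+\frac{2FDy}\Lambda-\frac{4F^2}\Lambda+O\Big(\frac{\mathcal D}\Lambda\Big).$$

Moreover $-D^2+2FDy/\Lambda\le F^2y^2/\Lambda^2\le2F^2/\Lambda$. Hence there is a $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$,

$$\dot W\le-\mathcal D\le-F^2/\Lambda,\qquad \Lambda^2/2\le W\le6\Lambda^2 .$$

Every solution therefore reaches $\Lambda\le\Lambda_0$, in a time that is bounded on bounded sets. Afterwards it remains in $\Lambda\le4\Lambda_0$. This proves (a).

### B. Persistent oscillations

A bounded complete orbit on which $s$ is constant is stationary. Indeed, $s\ne0$ because $F\neq0$. Also $\dot\Lambda$ is constant, hence zero, so $|b|$ is constant. Equation (2) then makes $b^2$ constant.

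Consequently, if $E_{out}$ converges, the limit set of the solution consists of stationary states. In the domain (8) there are finitely many of these, so the solution converges to one of them.

If that state has an eigenvalue with positive real part, the solution eventually lies on its local center-stable manifold, which has dimension at most three. Otherwise the state repels on its center manifold by Sec. III B, and the solution lies in the plane $b=0$. In both cases the initial data form a null set, which proves (b).

For (c), take the center manifold with $I$ near $I_*$ as a parameter. The flow on it is odd in $b$, so its return map to the $x$ axis has the form

$$x\mapsto x+x^3g(x^2,I).$$

By Eq. (6), $g(0,I)$ has a simple zero at $I_*$. The implicit function theorem gives a closed orbit for every small $x$, at $I=I_*+O(x^2)$.

This orbit and its image under $b\to-b$ both surround the origin and enclose equal areas. They therefore intersect, and so coincide. This is the exchange symmetry.

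### C. The spectrum

For a nonconstant periodic solution, $s$ is nonconstant by Sec. IV B. Integrating Eq. (4) over a period gives $\sum n|s_n|^2=0$. This is the sum rule in (d), and it forces lines on both sides of the injected frequency.

Suppose that there are finitely many lines, with extreme indices $m_+\ge1$ and $-m_-\le-1$. Call the highest index of a trigonometric polynomial its degree, and put $m=m_++m_-$. Then $|s|^2$ has degree exactly $m$, and by Eq. (3) so does $\Lambda$. Equation (3) also gives

$$Db=-2\Lambda s-2i(\dot s+2s-F).$$

Thus $Dx=\mathrm{Re}(Db)$ has degree less than $2m$. On the other hand, $D^2=4\,\mathrm{Re}(s^*Db)$ has degree exactly $2m$, coming from the term $-8\Lambda|s|^2$. This contradicts the identity $\frac{d}{dt}D^2+4D^2=8FDx$.

Finally, any period $T'$ of $s$ is a period of $\Lambda$, hence of $|b|^2$, and by Eq. (2) of $b^2$. Solutions are analytic, so $b(t+T')=\pm b(t)$. For a solution with the exchange symmetry, the minimal period of $s$ is therefore $T/2$. This completes the proof of Theorem 2. ∎

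## V. Uniqueness of the comb and evaluation of its period

For $d^2<12$ the symmetric intensity $I$ is determined by $F$, and $I\simeq F^2/4$ for small $d$ and $F$. Put $\kappa=d/I$, so that $F>F_L$ means $\kappa<3$. Define

$$Q=2-\kappa+\cos2\theta,\qquad R=\sqrt{Q^2+4h}.$$

We show below that, for $0<\kappa\le3$, the equation

$$\int_0^{2\pi}(1+2\cos2\theta)(R-Q)^2\,d\theta=0 \tag{9}$$

has exactly one root $h=h_\kappa>0$.

**Theorem 3.** *There are $d_0>0$ and $F_0>F_H(d_0)$ such that the following holds for $0<d<d_0$.*

*(a) For $F_L<F<F_H$ there is exactly one nonconstant periodic orbit. It is hyperbolic, has the exchange symmetry, and attracts all initial data outside a set of measure zero. In physical units its FC spacing is*

$$\Omega_{FC}=\frac{\pi\gamma I\sqrt{\alpha\beta}}{K(k)}\,[1+O(I)],\qquad k^2=\frac{4-(\alpha-\beta)^2}{4\alpha\beta}, \tag{10}$$

*uniformly in the domain. Here $\alpha=\sqrt{(3-\kappa)^2+4h_\kappa}$, $\beta=\sqrt{(1-\kappa)^2+4h_\kappa}$, and $K$ is the complete elliptic integral of the first kind with modulus $k$.*

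*(b) For $F_H\le F<F_0$, every solution converges to the symmetric state.*

*(c) For $d/4\le I<d/3$, an attracting periodic orbit coexists with the stable symmetric state.*

### A. Reduction to a plane

Let $\mathcal A$ be the union of all bounded complete orbits. By Sec. IV A it lies in a ball that is independent of small $d$ and $F$. As in Sec. III B we write the drive as $s_0(2-ip)$, and we use $(s_0,d)$ as parameters.

At $s_0=d=0$ the plane $s=0$ is invariant. It is filled with the orbits $b=\rho e^{i\varphi}$, $\dot\varphi=\rho^2$. Transverse perturbations $s=e^{i\varphi}(v_1+iv_2)$ obey

$$\dot v_1=-2v_1,\qquad \dot v_2=2\rho^2v_1-2v_2 .$$

They decay exponentially, whereas tangential perturbations grow at most linearly. Multiply the square brackets in Eq. (2) by a cutoff in $|b|$ that equals one on a neighborhood of the ball, and compactify the $b$ plane.

The persistence theorem for normally attracting manifolds [13] now applies. For any prescribed finite order of smoothness and all small parameters, it gives an invariant graph $s=\Sigma(b;s_0,d)$, smooth jointly in all arguments. The graph contains every orbit that stays in a fixed neighborhood for all negative times. Every orbit in that neighborhood converges exponentially to an orbit on the graph.

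For small parameters, $\mathcal A$ lies in this neighborhood and hence on the graph. Otherwise, passing to a limit would give a bounded complete orbit for $d=F=0$ with $s\not\equiv0$. But then $\dot\Lambda=-4|s|^2$ forces $s\to0$ as $t\to-\infty$, so that orbit lies in $s=0$, a contradiction. Thus every solution is asymptotic to an orbit on the graph.

The graph inherits the symmetries $b\to-b$ and $(s,s_0)\to(-s,-s_0)$, and it contains the symmetric state. Hence $\Sigma=s_0(1+\sigma)$, where $\sigma$ is even in $b$ and in $s_0$ and vanishes at $b=0$. The invariance equation gives

$$\sigma=\tfrac i2(2|b|^2+b^2)+O\big(|b|^2(|b|^2+I+|d|)\big).$$

Substitution into Eq. (2) yields

$$\begin{aligned}\dot b&=i[(|b|^2+2I-d)b+Ib^*]+IZ(b),\\ Z&=(y^2-3x^2)\,b+O\big(|b|^3(|b|^2+I+|d|)\big).\end{aligned} \tag{11}$$

These are Taylor remainders and may be differentiated. The first term of the vector field is divergence-free.

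### B. The size of the attractor

We claim that $|b|^2=O(I)$ on $\mathcal A$ when $0<d\le3I$. Let $\rho$ be the largest value of $|b|$ on $\mathcal A$. Suppose that $\rho^2/I\to\infty$ along a sequence with $I\to0$.

Follow the orbit backward for one turn from a point where $|b|=\rho$. Since $d\ln|b|/d\varphi=O(I/|b|^2)$, its radius remains $\rho(1+o(1))$. Close this arc by a radial segment. The outward flux through the resulting curve is $I\iint\mathrm{div}\,Z$.

If $\rho\to0$, Eq. (11) gives $\iint\mathrm{div}\,Z=-2\pi\rho^4(1+o(1))$.

If instead $\rho$ has a positive limit, we need $Z$ at $I=d=0$. There $1+\sigma=e^{i\varphi}(v_1+iv_2)$ is the periodic solution of

$$\dot v_1=-2v_1+2\cos\varphi,\qquad\dot v_2=2\rho^2v_1-2v_2-2\sin\varphi,\qquad\dot\varphi=\rho^2 .$$

The integral of $\mathrm{div}\,Z$ tends to

$$-4\pi\rho^2\langle v_1v_2\rangle=-\frac{32\pi\rho^4}{(4+\rho^4)^2}.$$

In both cases the flux is negative. Since it can cross only the radial segment, the orbit spirals inward. Its previous turn was therefore outside $|b|=\rho$, a contradiction.

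We now replace $b$ by $\sqrt I\,b$ and put $\tau=It$. From here on $x$, $y$, $r$, $\theta$ refer to the rescaled variable. On any fixed disc, for bounded $\kappa$, Eq. (11) becomes

$$\frac{d}{d\tau}(x,y)=(-H_y,H_x)+I\big[(y^2-3x^2)(x,y)+O(Ir^3)\big], \tag{12}$$

$$H=\tfrac14r^4+\tfrac12\big[(3-\kappa)x^2+(1-\kappa)y^2\big].$$

The divergence of this field is $4I[\,y^2-3x^2+O(Ir^2)\,]$.

Let $0\le\kappa\le3$. For $h>0$, the level $H=h$ is the oval $r^2=R-Q$. For $\kappa>1$, the level $H=0$ is a figure eight. Its lobes surround the minima $(0,\pm\sqrt{\kappa-1})$, which are the limits of $P_\pm$ as $I\to0$.

### C. Gain over one turn

Over one turn near the oval $H=h$, the value of $H$ changes by $4IM(h)+O(I^2)$, where

$$M(h)=\iint_{H<h}(y^2-3x^2)\,dx\,dy .$$

The remainder is $O(I^2)$ together with its derivative in $h$. This is the usual Pontryagin–Melnikov formula [11]. We need three properties of $M$.

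*Sign.* Green's formula gives $M=\oint x(y^2-x^2)\,dy$. Adding $\oint d(x^3y)=0$ and using the Hamiltonian equations, we find

$$M(h)=2\oint x^2y^2(\kappa-r^2)\,d\tau. \tag{13}$$

Thus $M<0$ for large $h$. For $0<\kappa\le1$, we have $M>0$ for small $h$. For $\kappa=0$, we have $M<0$ for all $h>0$, and $M=-Ch^3+O(h^4)$ with $C>0$.

*Monotonicity.* In polar coordinates,

$$M=-\tfrac14\,[1+2\bar c(h)]\int_0^{2\pi}(R-Q)^2d\theta ,$$

where $\bar c(h)$ is the mean of $c=\cos2\theta$ with weight $(R-Q)^2$. We have

$$\partial_h\ln(R-Q)=\frac2{R(R-Q)}=\frac{1+Q/R}{2h}, \tag{14}$$

which increases strictly with $c$. The derivative $\bar c\,'(h)$ is twice the covariance of $c$ with (14), so it is positive. Hence $M$ has at most one zero, and $M'<0$ there.

*Inside the lobes.* Let $1<\kappa\le3$ and $h\le0$. For a component of $\{H<h\}$, the angular weight is $4|Q|R$ where $Q<-2\sqrt{|h|}$, and zero elsewhere. Its ratio to $(1-c)^2$ is

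$$4\Big(\frac{\kappa-2-c}{1-c}\Big)^2\sqrt{1-4|h|/Q^2},$$

which is nonincreasing in $c$. The mean of $c$ is therefore at most its mean with weight $(1-c)^2$, namely $-2/3$. So the integral of $y^2-3x^2$ over each such component is positive. In particular, $M(0^+)>0$.

It follows that, for every $0<\kappa\le3$, the function $M$ has exactly one positive zero $h_\kappa$, and this zero is simple. It is the root of Eq. (9). Also $h_\kappa\to0$ as $\kappa\to0$.

### D. Location of closed orbits

Take a sequence with $I\to0$ and $0<d<3I$, along which $\kappa$ converges to a limit in $[0,3]$. For each member let $\Gamma$ be a periodic orbit or a homoclinic loop at the origin, with interior $U$. Write $X$ for the field (12). Since $U$ is invariant,

$$\iint_U\mathrm{div}(\psi X)\,dx\,dy=0 \tag{15}$$

for every smooth $\psi$.

By Sec. V B, a subsequence of the curves $\Gamma$ converges in the Hausdorff sense to a compact connected set $L$. This set is invariant under the limiting Hamiltonian flow. There are four possibilities.

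1. *$L$ meets a closed oval of $H$.* An invariant Jordan curve crosses a transversal at most once, so $\Gamma$ is periodic and $L$ is that oval. Equation (15) with $\psi=1$ and Sec. V C show that $\kappa>0$ and $L=\{H=h_\kappa\}$.

2. *$L$ is a minimum $(0,\pm\sqrt{\kappa-1})$ with $\kappa>1$.* The divergence is positive near this point, which contradicts (15).

3. *$L$ is one or both loops of the figure eight.* The origin is a saddle, so by the index theorem $U$ contains $P_+$ or $P_-$. Along a subsequence, $U$ therefore converges in measure to one or both lobes. The integral of $y^2-3x^2$ over a lobe is positive, which contradicts (15).

4. *$L$ is the origin.* Equation (15) with $\psi=1$ and with $\psi=xy$ gives

$$\iint_U(y^2-3x^2)=o(1)\iint_Ur^2,\qquad\iint_U\big[(3-\kappa)x^2-(1-\kappa)y^2\big]=o(1)\iint_Ur^2 .$$

Together these imply that the limit of $\kappa$ is zero.

Thus every such curve approaches the oval $H=h_\kappa$ if the limiting $\kappa$ is positive, and approaches the origin if it is zero.

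### E. The comb and its period

Near a positive value of $\kappa$, the simple zero of $M$ gives exactly one closed orbit near the oval for small $I$. It is hyperbolic and attracting, and $H=h_\kappa+O(I)$ on it. In this case $I<I_*$, because $I_*\sim(2d/9)^{1/3}\gg d$.

Near $\kappa=0$, the linear part of (12) is an exact center. The return map to the $x$ axis has the form

$$x\mapsto x+Ix^3g(x^2,\kappa,I),\qquad g(x^2,\kappa,0)=\frac{4M(H(x,0))}{x^3H_x(x,0)} .$$

By Eq. (13), $g(x^2,0,0)=-C'x^2+O(x^4)$ with $C'>0$. For small $\kappa$ and $I$, the function $g$ therefore decreases strictly in $x^2$ on a fixed small interval, and is negative at its right end.

By Eq. (6), $g(0,\kappa,I)$ has the sign of $-\ell$. Hence there is exactly one small closed orbit if $I<I_*$, and none if $I\ge I_*$. When it exists it is hyperbolic and attracting, and again $H=h_\kappa+O(I)$ on it.

Combine these local counts with Sec. V D and the compactness of $[0,3]$. For all sufficiently small $I$ and $0<d<3I$, there is no homoclinic loop at the origin. There is one periodic orbit if $F<F_H$, and none otherwise.

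The states $P_\pm$ repel within the graph. By the Poincaré–Bendixson theorem, every limit set is then a stationary state or that periodic orbit. For $F\ge F_H$ the symmetric state is the only stationary state, which proves (b).

For $F<F_H$, Theorem 2(b) shows that almost every solution converges to the periodic orbit. Being unique, this orbit is invariant under $b\to-b$, which gives the exchange symmetry.

On the oval, $d\theta/d\tau=r^2+Q=R$. The period in the time $\tau$ is therefore, up to $O(I)$,

$$\int_0^{2\pi}\frac{d\theta}{R}=2\int_{-1}^1\frac{dc}{\sqrt{(1-c^2)[(c+2-\kappa)^2+4h_\kappa]}}=\frac{4K(k)}{\sqrt{\alpha\beta}},$$

by formula 259.00 of Ref. [14]. Theorem 2(d) now gives Eq. (10), which proves (a).

For (c), let $3\le\kappa\le4$ and $h_s=-(\kappa-3)^2/4$. The ovals $r^2=R-Q$ exist for $h>h_s$. The middle expression in (14) increases with $c$ also for $h_s<h\le0$, because there $Q<0$. So $\bar c\,'(h)>0$ still holds.

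As $h\downarrow h_s$, the region inside the oval becomes the union of two discs of radius $\varrho=\sqrt{\kappa-2}$ centered at $(0,\pm1)$. Direct integration gives

$$M(h_s^+)=\tfrac13\varrho\,\big[3\varrho(2-\varrho^2)\theta_0+(4-\varrho^2)\sin\theta_0\big],\qquad\theta_0=\arccos(-1/\varrho).$$

This is positive for $1\le\varrho^2\le2$. Hence $M$ again has a simple zero with $M'<0$, which gives an attracting periodic orbit. The symmetric state is stable by Theorem 1. ∎

At the upper threshold $\kappa\to0$, and Eq. (10) gives $\Omega_{FC}\simeq2\sqrt3\,\gamma I$. This agrees with the value $2\gamma\Omega_0$ from Sec. III B. The first-order formula of Ref. [4], whose frequency contains no contribution from the parametric term $s^2b^*$, gives $4\gamma I$ in this limit.

## VI. Summary and discussion

The open dimer has no stable stationary state for $F_L<F<F_H$, and has one for $F<F_L$ and for $F>F_H$. The lower boundary is that of Ref. [4]. The upper boundary is set by the balance of the two sidebands radiated by the BIC. At small detuning the threshold power scales as $d^{1/3}$, whereas the linear threshold scales as $d$.

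For small detuning, one comb attracts almost every initial state throughout the domain. Its amplitude is fixed by Eq. (9) and its spacing by Eq. (10). It also survives below the domain, at least down to $F^2\simeq d$, compared with $F_L^2\simeq4d/3$. The lower transition is therefore hysteretic.

In the added band $4d<F^2<F_H^2$, small perturbations grow algebraically, so the instability is easy to miss in short simulations. A small intrinsic loss makes the symmetric state locally stable in this band. The periodic orbit of Theorem 3 is hyperbolic, so it survives sufficiently small loss, direct coupling or asymmetry.

The calculation of Sec. III B also covers an arbitrary direct coupling $u$ between the cavities, and hence the mean-field model of Refs. [6,8]. Put $d_a=d+u/\gamma$ and $d_s=d-u/\gamma$. Form $p,q$ with $d_a$ and $p_s,q_s$ with $d_s$, and assume $pq>0$ and $4+p_sq_s>0$. Using $p_s,q_s$ in the right column of Eq. (5) gives

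$$\dot A=-\frac{4I\,[(q_s-2d_a)(2pq-p_sd_a)-4d_a]}{p\,|\zeta^2+p_sq_s|^2}\,A^3+O(A^5).$$

Unless this coefficient vanishes, small oscillations of the BIC in that model either decay or grow.

Two points remain open. We have not computed the constant $d_0$. For $d_0\le d<d_c$, we have proved that almost every solution in the domain is bounded and nonstationary, and that combs branch off at $F_H$, but not that the attractor is periodic.
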